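\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\quand}{\quad\text{and}\quad}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\HTclos}{\overline{\HT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\vep}{\varepsilon}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[Entropy away from tangencies]
      {The entropy conjecture away from tangencies, \\ without invariant foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liao, Viana and Yang: $C^1$
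diffeomorphisms away from homoclinic tangencies are entropy expansive, at a
locally uniform scale, and satisfy Shub's entropy conjecture. The proof
constructs no invariant manifolds or foliations and uses no hyperbolic times.
Instead, we ask which component of the difference of two nearby orbits is the
largest. The answer is monotone in time, and this forces typical infinite
dynamical balls to carry an invariant linear order.
\end{abstract}

\maketitle

\section{Introduction}\label{s.introduction}

The purpose of this paper is to give a simpler proof of the results of Liao,
Viana, Yang~\cite{LVY} on the entropy of diffeomorphisms away from tangencies.
We first fix the setting.

Let $M$ be a closed Riemannian manifold and $\Diff(M)$ be the space of its
$C^1$ diffeomorphisms, with the $C^1$ topology. A \emph{homoclinic tangency} is
a non-transverse intersection between the stable and unstable manifolds of a
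hyperbolic periodic orbit. We write $\HT$ for the set of diffeomorphisms that
exhibit one. The elements of $\Diff(M)\setminus\HTclos$ are said to be
\emph{away from tangencies}. The five statements in this introduction are all
due to Liao, Viana, Yang.

\subsection{Entropy conjecture}

Denote by $h(f)$ the topological entropy of $f$ and by $\spec(f_*)$ the spectral
radius of its action on the total real homology of $M$. The entropy conjecture
of Shub~\cite{Shu74} predicts that $h(f)\ge\log\spec(f_*)$.

\begin{main}\label{t.conjecture}
If $f\in\Diff(M)\setminus\HTclos$ then $h(f)\ge\log\spec(f_*)$.
\end{main}

Earlier cases include Axiom A diffeomorphisms without cycles (Shub,
Williams~\cite{SW75}, Ruelle, Sullivan~\cite{RS75}) and partially hyperbolic
diffeomorphisms whose center has dimension one (Saghin, Xia~\cite{SX10}).
Yomdin~\cite{Yom87} proved the inequality for all $C^\infty$ maps. For
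non-invertible $C^1$ maps, a counterexample has recently been
announced~\cite{OAI}.

\subsection{Entropy expansiveness and semi-continuity}

The substance of Theorem~\ref{t.conjecture} lies in the next result. The
definitions are given in Section~\ref{s.entropy}.

\begin{main}\label{t.expansive}
For every $f\in\Diff(M)\setminus\HTclos$ there are a neighborhood $\cU$ of $f$
and $\vep>0$ such that all $g\in\cU$ are $\vep$-entropy expansive.
\end{main}

\begin{maincor}\label{c.metric}
If $f\in\Diff(M)\setminus\HTclos$ then $\mu\mapsto h_\mu(f)$ is upper
semi-continuous on the invariant probabilities, and $f$ has a measure of maximal
entropy.
\end{maincor}

\begin{main}\label{t.usc}
The function $f\mapsto h(f)$ is upper semi-continuous at every point of
$\Diff(M)\setminus\HTclos$.
\end{main}

The proof in \cite{LVY} starts from the dominated splitting found by
Wen~\cite{Wen04} over periodic orbits, and carries it to ergodic measures by the
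closing lemma of Ma\~n\'e~\cite{Man82}. It then builds five locally invariant
(``fake'') foliations, following Hirsch, Pugh, Shub~\cite{HPS77} and Burns,
Wilkinson~\cite{BW10}. Their product structures, together with Pliss hyperbolic
times, confine almost every infinite dynamical ball to a center curve. A
covering argument passes from almost every point to every point, and Yomdin's
theorem yields Theorem~\ref{t.conjecture}. The related treatments that we know
also go through invariant manifold theory: fake foliations in D\'\i az, Fisher,
Pacifico, Vieitez~\cite{DFPV} and Cao, Liao, You~\cite{CLY}, and plaque families
in Cao, Yang~\cite{CY} and Buzzi, Crovisier, Fisher~\cite{BCF}.

We keep the route of \cite{LVY}, from periodic orbits to measures to all points,
and we quote the same theorems of Wen, Ma\~n\'e, and Yomdin. No result of
\cite{LVY} is used. The main simplification is that \emph{no center curve is
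needed}. Split the difference of two nearby orbits into its three components,
and call the largest one leading. By domination, the index of the leading
component never decreases. If the orbits stay close to a typical orbit forever,
that index can be neither the first nor the last. So the one-dimensional center
component leads at all times, and then it cannot change sign. This orders the
dynamical ball and bounds its complexity linearly (Section~\ref{ss.order}). The
only analysis involved is the mean value inequality.

The other two steps become shorter as well. We write Wen's estimates as integral
inequalities, which pass directly to weak$^*$ limits. This removes the second
use of the Pliss lemma in \cite{LVY}. The passage from almost every point to
every point is reduced to averaging an upper semi-continuous function.

The elementary devices we use are classical. Cone estimates for the difference
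of two orbits are the usual way to show that hyperbolic sets are expansive, and
counting by means of an invariant order is the usual way to show that interval
homeomorphisms have zero entropy.

\subsection{Symbolic extensions}

A \emph{principal symbolic extension} of $f$ is a subshift on finitely many
symbols that factors onto $f$ in such a way that every invariant measure has the
same entropy as its image. Boyle, Fiebig, Fiebig~\cite{BFF02} showed that every
entropy expansive homeomorphism has one. Hence Theorem~\ref{t.expansive} gives:

\begin{maincor}\label{c.symbolic}
Diffeomorphisms away from tangencies have principal symbolic extensions.
\end{maincor}

\section{Entropy theory}\label{s.entropy}

In this section $g$ is a homeomorphism of a compact metric space $M$. We reduce
entropy expansiveness to an estimate at almost every point.

\subsection{Definitions and statements}

Let $\beta$ be a finite open cover of $M$ and
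$\beta^n=\beta\vee g^{-1}\beta\vee\cdots\vee g^{-n+1}\beta$. For $X\subset M$,
let $c_n(X,\beta)$ be the least number of elements of $\beta^n$ needed to cover
$X$. The entropy of $g$ on $X$ is
$$
h(g,X)=\sup_\beta\,\limsup_{n\to\infty}\frac1n\log c_n(X,\beta),
$$
and $h(g)=h(g,M)$. By the Lebesgue number lemma, this agrees with the definition
through spanning sets. For $J\subset\ZZ$, consider the \emph{dynamical ball}
$$
B_J(x,\vep)=\{y\in M: d(g^j(x),g^j(y))\le\vep\text{ for all }j\in J\}.
$$
Intervals are understood to be intervals of integers here. Following
Bowen~\cite{Bow72}, we call $g$ \emph{$\vep$-entropy expansive} if
$h(g,B_{[0,\infty)}(x,\vep))=0$ for all $x$, and \emph{entropy expansive} if
this holds for some $\vep>0$. We shall work with the condition
\begin{equation}\label{eq.uniform}
\lim_{n\to\infty}\frac1n\log\max_{x\in M}c_n\big(B_{[0,n)}(x,\vep),\beta\big)=0
\quad\text{for every finite open cover $\beta$.}
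\end{equation}
It implies $\vep$-entropy expansiveness, because
$B_{[0,\infty)}(x,\vep)\subset B_{[0,n)}(x,\vep)$. It also has the following
consequence, which is essentially in \cite{Bow72}.

\begin{Lem}\label{l.usc}
For fixed $\vep>0$, the topological entropy is upper semi-continuous on the set
of homeomorphisms satisfying \eqref{eq.uniform}, with the $C^0$ topology.
\end{Lem}

\begin{proof}
Fix a finite open cover $\alpha$ by sets of diameter at most $\vep$. An element
of $\alpha^n$ that contains $x$ is contained in $B_{[0,n)}(x,\vep)$. Hence
$$
c_n(M,\beta)\le c_n(M,\alpha)\,\max_x c_n\big(B_{[0,n)}(x,\vep),\beta\big)
$$
for every $\beta$. By \eqref{eq.uniform} and subadditivity,
$h(g)=\inf_n\frac1n\log c_n(M,\alpha)$. Each term is upper semi-continuous in
$g$: by compactness, a subfamily of $\alpha^n$ that covers $M$ still does so
after a small perturbation of $g$.
\end{proof}

The next statement plays the role of the reduction to almost entropy
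expansiveness in \cite{LVY}. See also Downarowicz, Serafin~\cite{DS02}.

\begin{Prop}\label{p.everywhere}
Fix $\vep>0$, a finite open cover $\beta$, and $k,b\ge1$. Suppose that
$c_k(B_\ZZ(x,\vep),\beta)\le b$ almost everywhere, for every ergodic invariant
probability. Then
$$
\limsup_{n\to\infty}\frac1n\log\max_{x\in M}c_n\big(B_{[0,n)}(x,\vep),\beta\big)
\le\frac{\log b}{k}.
$$
\end{Prop}

\subsection{From almost every point to every point}

We use the averaging argument familiar from the semi-uniform ergodic theorems of
Schreiber~\cite{Sch98} and Sturman, Stark~\cite{SS00}.

\begin{proof}[Proof of Proposition~\ref{p.everywhere}]
For $m\ge k$, define
$$
\varphi_m(x)=\log c_k\big(B_{[-m,m]}(x,\vep),\beta\big)\in[0,k\log\#\beta].
$$
By compactness, an open set that contains $B_{[-m,m]}(x,\vep)$ also contains
$B_{[-m,m]}(x',\vep)$ for $x'$ near $x$. So $\varphi_m$ is upper
semi-continuous. Similarly, an open set that contains $B_\ZZ(x,\vep)$ contains
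$B_{[-m,m]}(x,\vep)$ for large $m$. So $\varphi_m(x)$ decreases to
$\log c_k(B_\ZZ(x,\vep),\beta)$ as $m\to\infty$. By the hypothesis and ergodic
decomposition,
\begin{equation}\label{eq.logb}
\lim_{m\to\infty}\int\varphi_m\,d\mu\le\log b
\quad\text{for every invariant probability $\mu$.}
\end{equation}

Let $a_n$ be the maximum of $\log c_n(B_{[0,n)}(x,\vep),\beta)$, attained at
$x=x_n$, and let $\mu_n=\frac1n\sum_{j=0}^{n-1}\delta_{g^j(x_n)}$. Note that
$$
g^j\big(B_{[0,n)}(x_n,\vep)\big)\subset B_{[-m,m]}(g^j(x_n),\vep)
\quad\text{for } m\le j<n-m.
$$
Fix a residue $r$ modulo $k$. The blocks $[j,j+k)$ with $m\le j<n-m$ and
$j\equiv r$ are disjoint subsets of $[0,n)$ and leave out at most $3m$ of its
elements. On the block starting at $j$, use a minimal cover of
$B_{[-m,m]}(g^j(x_n),\vep)$ by elements of $\beta^k$. At each remaining time, use
all of $\beta$. This produces a cover of $B_{[0,n)}(x_n,\vep)$ by elements of
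$\beta^n$, and shows that
$$
a_n\le 3m\log\#\beta+\sum_{0\le j<n,\ j\equiv r}\varphi_m(g^j(x_n)).
$$
Averaging over $r$, we get
$$
\frac{a_n}{n}\le\frac{3m\log\#\beta}{n}+\frac1k\int\varphi_m\,d\mu_n.
$$
Take a subsequence along which $a_n/n$ tends to its upper limit and $\mu_n$
tends to a probability $\mu$, necessarily invariant. By upper semi-continuity,
$\limsup_n a_n/n\le\frac1k\int\varphi_m\,d\mu$ for every $m\ge k$. Now apply
\eqref{eq.logb}.
\end{proof}

\section{Linear complexity almost everywhere}\label{s.linear}

All the main results will follow from Proposition~\ref{p.everywhere} and the
next estimate.

\begin{Thm}\label{t.linear}
Let $f$ be away from tangencies. There are a neighborhood $\cU$ of $f$ and
$\vep>0$ with the following property. For each $g\in\cU$ and each finite open
cover $\beta$ there is $C\ge1$ such that
$$
c_k\big(B_\ZZ(x,\vep),\beta\big)\le Ck\quad\text{for all }k\ge1,
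$$
at almost every $x$, for every ergodic $g$-invariant probability.
\end{Thm}

\subsection{Preliminaries on domination}

Let $g\in\Diff(M)$ and $L\ge1$. A splitting $T_xM=E\oplus F$ is
\emph{$L$-dominated} if
$$
\|Dg^Lu\|\le\tfrac12\|Dg^Lw\|
$$
for all $n\in\ZZ$ and all unit vectors $u\in Dg^n(E)$ and $w\in Dg^n(F)$. A
splitting $T_xM=E^1\oplus E^2\oplus E^3$ is $L$-dominated if both
$E^1\oplus(E^2\oplus E^3)$ and $(E^1\oplus E^2)\oplus E^3$ are. It is then
$kL$-dominated for all $k\ge1$. The subspaces may be trivial, and any estimate
concerning a trivial subspace is to be ignored. The following facts are standard
(see \cite[Appendix~B]{BDV}).

\begin{Lem}\label{l.domination}
Consider $L$-dominated splittings $E^1\oplus E^2\oplus E^3$ with three
prescribed dimensions.
\begin{enumerate}
\item There is at most one at each point.
\item If $\|Dg^{\pm L}\|\le K$, the three associated projections have norm at
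most some constant $P$ that depends only on $K$.
\item If $g_k\to g$ in $\Diff(M)$, $x_k\to x$, and each $g_k$ has such a
splitting at $x_k$, then these splittings converge to one for $g$ at $x$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1) and (2) it suffices to treat splittings into two subspaces. Let
$E\oplus F$ and $E'\oplus F'$ be $L$-dominated, with $\dim E=\dim E'$. If
$E\ne E'$, take $u\in E\setminus E'$ and $u'\in E'\setminus E$. As
$n\to+\infty$, the ratio $\|Dg^{nL}u\|/\|Dg^{nL}u'\|$ tends to $0$ by the first
domination and to $\infty$ by the second. So $E=E'$. Reversing time, $F=F'$.

For unit vectors $u\in E$ and $w\in F$ we have
$K\|w-u\|\ge\frac12\|Dg^Lw\|\ge1/(2K)$. This bounds the angle between $E$ and
$F$ from below, and gives (2).

In (3), any subsequential limit is a direct sum, by (2). It is $L$-dominated by
continuity, and it does not depend on the subsequence, by (1).
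\end{proof}

An $L$-dominated splitting \emph{over} an invariant set means one at each of its
points, with constant dimensions. By the lemma, it is $Dg$-invariant and
continuous. The assumption on tangencies enters only through the next
proposition, which we deduce from the theorems of Wen and Ma\~n\'e in
Section~\ref{s.splitting}. Versions of it appear in
Crovisier~\cite[Corollary~1.3]{Cro11}, where independent work of J.~Yang is also
credited, and in \cite{LVY}.

\begin{Prop}\label{p.splitting}
Let $f$ be away from tangencies. There are a neighborhood $\cU_0$ of $f$ and
$N\ge1$ such that, for every $g\in\cU_0$ and every ergodic $g$-invariant
probability $\mu$, there is an $N$-dominated splitting $E^1\oplus E^2\oplus E^3$
over $\supp\mu$ with $\dim E^2\le1$. Moreover, for $\mu$-almost every $x$ and
all $k$ large enough (depending on $x$),
\begin{equation}\label{eq.products}
\prod_{j=1}^{k}\|Dg^N\mid E^1_{g^{-jN}(x)}\|\le2^{-k}
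\quand
\prod_{j=1}^{k}\|Dg^{-N}\mid E^3_{g^{jN}(x)}\|\le2^{-k}.
\end{equation}
\end{Prop}

\subsection{Proof of Theorem~\ref{t.linear}}\label{ss.order}

Take $\cU_0$ and $N$ from Proposition~\ref{p.splitting}. Fix
$K>\max\|Df^{\pm N}\|$, and let $P$ be given by Lemma~\ref{l.domination}(2).
Write $G=g^N$, and express it in exponential charts:
$G_x=\exp_{G(x)}^{-1}\circ\,G\circ\exp_x$. Choose a neighborhood
$\cU\subset\cU_0$ of $f$ and $\vep>0$, smaller than the injectivity radius, so
that for all $g\in\cU$ and $x\in M$ we have $\|DG^{\pm1}\|\le K$ and, on the
closed $\vep$-ball of $T_xM$, the map $\exp_x$ is $2$-Lipschitz, $G_x$ is
defined, and
\begin{equation}\label{eq.chart}
\|DG_x(u)-DG(x)\|\le\frac{1}{15KP}.
\end{equation}
This is possible because the left hand side is jointly continuous in $(g,u)$ and
vanishes on the zero section of $TM$, which is compact.

Fix $g\in\cU$ and a point $x$ with a splitting as in
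Proposition~\ref{p.splitting}, satisfying \eqref{eq.products}. For $n\in\ZZ$,
put $x_n=G^n(x)$ and $A_n=DG(x_n)$. Decompose each $v\in T_{x_n}M$ as
$v^1+v^2+v^3$ with $v^i\in E^i$, and set
$$
|v|=\max_i\|v^i\|,\quad\text{so that}\quad\tfrac13\|v\|\le|v|\le P\|v\|.
$$
For non-trivial $E^i$, let $m_n^i$ be the minimum of $\|A_nu\|$ over the unit
vectors $u\in E^i_{x_n}$. Then
\begin{equation}\label{eq.conorm}
m_n^i\ge1/K\quand\|A_n\mid E^j\|\le\tfrac12m_n^i\quad\text{for }j<i.
\end{equation}
For $y\in B_\ZZ(x,\vep)$, let $y_n=\exp_{x_n}^{-1}(G^n(y))$. Thus
$\|y_n\|\le\vep$ and $y_{n+1}=G_{x_n}(y_n)$.

Let $y$ and $z$ be distinct points of $B_\ZZ(x,\vep)$, and let $v_n=y_n-z_n$.
Then $0<|v_n|\le2P\vep$ for every $n\in\ZZ$. By \eqref{eq.chart} and the mean
value inequality,
\begin{equation}\label{eq.error}
|v_{n+1}-A_nv_n|\le\frac{|v_n|}{5K}.
\end{equation}

\begin{Lem}\label{l.leading}
We have $|v_n|=\|v_n^2\|$ for every $n\in\ZZ$.
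\end{Lem}

\begin{proof}
Define the \emph{leading index} $i(n)$ as the largest $i$ such that
$\|v_n^i\|=|v_n|$. If $i=i(n)$ and $j<i$, then \eqref{eq.conorm} and
\eqref{eq.error} give
\begin{equation}\label{eq.step}
\|v_{n+1}^i\|\ge\big(1-\tfrac15\big)m_n^i|v_n|
>\big(\tfrac12+\tfrac15\big)m_n^i|v_n|\ge\|v_{n+1}^j\|.
\end{equation}
Therefore $i(n+1)\ge i(n)$ for all $n$.

Suppose that $i(n_0)=3$. Then $i(n)=3$ for all $n\ge n_0$, and \eqref{eq.step}
gives $|v_{n+1}|\ge\frac45m_n^3|v_n|$ for those $n$. The second inequality in
\eqref{eq.products} says that $m_0^3\cdots m_{k-1}^3\ge2^k$. So
$|v_k|\ge c\,(8/5)^k$ for some $c>0$ and all large $k$. This contradicts the
boundedness of $(v_n)_n$.

Suppose that $i(n_0)=1$. Then $i(n)=1$ for all $n\le n_0$, and \eqref{eq.error}
gives $|v_{n+1}|=\|v_{n+1}^1\|\le\frac65\|A_n\mid E^1\|\,|v_n|$ for $n<n_0$. By
the first inequality in \eqref{eq.products}, $|v_{n_0}|\le c\,(3/5)^k|v_{-k}|$
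for some $c>0$ and all large $k$. Since $(v_n)_n$ is bounded, $v_{n_0}=0$. This
is again a contradiction.
\end{proof}

If $E^2$ is trivial, the lemma shows that $B_\ZZ(x,\vep)=\{x\}$, and we are
done. Otherwise, choose unit vectors $e_n\in E^2_{x_n}$ with
$A_ne_n=m_n^2e_{n+1}$. Write the $E^2$-component of $y_n$ as $t_n(y)e_n$, where
$|t_n(y)|\le P\vep$. For $y\ne z$ as above, put $\Delta_n=t_n(y)-t_n(z)$.
Lemma~\ref{l.leading} says that $|\Delta_n|=|v_n|>0$. Consequently,
$$
d(G^n(y),G^n(z))\le2\|v_n\|\le6|\Delta_n|
\quand
|\Delta_{n+1}-m_n^2\Delta_n|\le\tfrac15m_n^2|\Delta_n|,
$$
the latter by \eqref{eq.conorm} and \eqref{eq.error}. In particular, \emph{all
the $\Delta_n$ have the same sign}. So the function
$$
S_k=t_0+\cdots+t_{k-1}:B_\ZZ(x,\vep)\to[-kP\vep,kP\vep]\subset\RR
$$
satisfies
\begin{equation}\label{eq.order}
|S_k(y)-S_k(z)|=\sum_{n=0}^{k-1}|\Delta_n|
\ge\frac16\max_{0\le n<k}d(G^n(y),G^n(z)).
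\end{equation}

Given $\beta$, let $\delta>0$ be such that every set of diameter at most
$\delta$ lies in an element of $\beta^N$. Cover the range of $S_k$ by at most
$1+12kP\vep/\delta$ real intervals of length $\delta/6$. If $X$ is the preimage
of one of them, then $\diam G^n(X)\le\delta$ for $0\le n<k$, by
\eqref{eq.order}. Hence $X$ lies in an element of $\beta^{kN}$, and so in an
element of $\beta^k$. Theorem~\ref{t.linear} follows, with
$C=1+12P\vep/\delta$. \qed

\subsection{Proof of the main results}\label{ss.proofs}

Let $f$ be away from tangencies, and take $\cU$ and $\vep$ from
Theorem~\ref{t.linear}. Apply Proposition~\ref{p.everywhere} with $b=Ck$, and
let $k\to\infty$. We find that every $g\in\cU$ satisfies \eqref{eq.uniform}.
This proves Theorem~\ref{t.expansive} and, by Lemma~\ref{l.usc},
Theorem~\ref{t.usc}.

The metric entropy of an entropy expansive homeomorphism is an upper
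semi-continuous function of the measure (Bowen~\cite{Bow72},
Misiurewicz~\cite{Mis76}). It therefore attains its supremum, and we get
Corollary~\ref{c.metric}. Corollary~\ref{c.symbolic} was deduced in the
introduction.

For Theorem~\ref{t.conjecture} we argue as in \cite{LVY}. Take $C^\infty$
diffeomorphisms $f_n$ tending to $f$ in $\Diff(M)$. For large $n$ they are
homotopic to $f$, so Yomdin's theorem~\cite{Yom87} gives
$h(f_n)\ge\log\spec(f_*)$. By Theorem~\ref{t.usc},
$h(f)\ge\limsup_nh(f_n)\ge\log\spec(f_*)$. \qed

\section{Proof of Proposition~\ref{p.splitting}}\label{s.splitting}

We need two published results. The first is
\cite[Lemmas~3.3 and~3.4]{Wen04}, in the form recorded in
\cite[Corollary~1.1]{Cro11}. It concerns periodic orbits only.

\begin{Prop}[Wen~\cite{Wen04}]\label{p.wen}
Let $f$ be away from tangencies. There are a neighborhood $\cU_0$ of $f$,
integers $L_1,\nu\ge1$, and constants $\gamma,\lambda,C_1>0$ as follows. Let $p$
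be a periodic point of $g\in\cU_0$, with period $\tau$. Let $E^1$, $E^2$, $E^3$
be the sums of the generalized eigenspaces of $Dg^\tau(p)$ for the eigenvalues
whose modulus lies in $(0,e^{-\gamma\tau})$,
$[e^{-\gamma\tau},e^{\gamma\tau}]$, $(e^{\gamma\tau},\infty)$, respectively.
Then $\dim E^2\le1$, the splitting $E^1\oplus E^2\oplus E^3$ is $L_1$-dominated
and, if $q=\lfloor\tau/\nu\rfloor\ge1$,
\begin{equation}\label{eq.wen}
\begin{aligned}
\sum_{j=0}^{q-1}\log\|Dg^{\nu}\mid E^1_{g^{j\nu}(p)}\|&\le C_1-\lambda\tau,\\
\sum_{j=0}^{q-1}\log\|Dg^{-\nu}\mid E^3_{g^{-j\nu}(p)}\|&\le C_1-\lambda\tau.
\end{aligned}
\end{equation}
\end{Prop}

The second is the ergodic closing lemma. A \emph{periodic measure} is the
invariant probability carried by a periodic orbit.

\begin{Prop}[Ma\~n\'e~\cite{Man82}]\label{p.mane}
For any ergodic probability $\mu$ of $g\in\Diff(M)$, there are $g_k\to g$ in
$\Diff(M)$ and periodic measures $\mu_k$ of $g_k$ such that $\mu_k\to\mu$ in the
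weak$^*$ topology.
\end{Prop}

Shrink $\cU_0$ so that it is open and $\|Dg^{\pm1}\|$ is bounded on it. Given
$g$, an invariant probability $\mu$, and a dominated splitting over $\supp\mu$,
write
$$
I_n=\int\log\|Dg^n\mid E^1\|\,d\mu
\quand
J_n=\int\log\|Dg^{-n}\mid E^3\|\,d\mu.
$$
By invariance, $I_{kn}\le kI_n$ and $J_{kn}\le kJ_n$ for $k,n\ge1$. Call
$(g,\mu)$ \emph{$L$-good} if there is an $L$-dominated splitting over $\supp\mu$
such that
$$
\dim E^2\le1,\qquad I_L\le-1,\qquad J_L\le-1.
$$
We check that this holds for periodic measures and is preserved under limits.
Throughout, we give the estimates for $E^1$. Those for $E^3$ are obtained by
exchanging $g$ and $g^{-1}$.

\subsection{Periodic measures}

\begin{Lem}\label{l.periodic}
There is $L\ge1$ such that $(g,\mu)$ is $L$-good for every $g\in\cU_0$ and every
periodic measure $\mu$ of $g$.
\end{Lem}

\begin{proof}
Use Wen's splitting, and fix an integer $\tau_0\ge\max\{\nu,2C_1/\lambda\}$. If
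the period $\tau$ is at least $\tau_0$, integrating \eqref{eq.wen} in $p$ gives
$qI_\nu\le-\lambda\tau/2$. Hence $I_\nu\le-\lambda/2$.

If $\tau<\tau_0$ then, in orthonormal bases, the maps $Dg^\tau\mid E^1_p$ belong
to a fixed compact set of matrices with spectral radius at most $e^{-\gamma}$.
Finitely many of the open sets $\{B:\|B^s\|<e^{-1}\}$, $s\ge1$, cover that set.
If $s_0$ is the product of the corresponding values of $s$, then
$I_{s_0\tau}\le-1$.

So any common multiple $L$ of $L_1$, $\nu\lceil2/\lambda\rceil$, and
$s_0\cdot\tau_0!$ will do.
\end{proof}

\subsection{Ergodic measures}

\begin{Lem}\label{l.closed}
If $g_k\to g$ in $\Diff(M)$, $\mu_k\to\mu$ in the weak$^*$ topology, and every
$(g_k,\mu_k)$ is $L$-good, then $(g,\mu)$ is $L$-good.
\end{Lem}

\begin{proof}
Passing to a subsequence, assume that the dimensions of the splittings do not
depend on $k$. Put $g_\infty=g$. Let $Z$ be the set of pairs $(k,x)$ in the
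compact space $(\NN\cup\{\infty\})\times M$ such that $g_k$ has an $L$-dominated
splitting with those dimensions at $x$. By Lemma~\ref{l.domination}(3), the set
$Z$ is closed and the function $\Phi(k,x)=\log\|Dg_k^L\mid E^1_{k,x}\|$ is
continuous on it. The probabilities $\delta_k\times\mu_k$ are supported in $Z$
and converge to $\delta_\infty\times\mu$. Hence
$\{\infty\}\times\supp\mu\subset Z$, which provides the splitting over
$\supp\mu$. Extending $\Phi$ continuously to the whole space, we also get
$$
\int\Phi(\infty,x)\,d\mu(x)=\lim_{k\to\infty}\int\Phi(k,x)\,d\mu_k(x)\le-1,
$$
as required.
\end{proof}

By Proposition~\ref{p.mane} and the two lemmas, $(g,\mu)$ is $L$-good for every
$g\in\cU_0$ and every ergodic $\mu$. It remains to obtain \eqref{eq.products}.
Since $\mu$ need not be ergodic for $g^L$, we average over the residues modulo
$L$ before applying the ergodic theorem.

Let $K_0$ bound $\|Dg^r\|$ for all $|r|\le L$ and $g\in\cU_0$. Fix an integer
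$\kappa\ge1+2\log K_0$, and take $N=\kappa L$. The splitting is then
$N$-dominated. Put $\psi(y)=\log\|Dg^L\mid E^1_y\|$ for $y\in\supp\mu$. For each
$0\le r<L$, the identity $g^N=g^{-r}\circ(g^L)^\kappa\circ g^r$, also used in
\cite{LVY}, gives
$$
\log\|Dg^N\mid E^1_y\|\le2\log K_0+\sum_{i=0}^{\kappa-1}\psi(g^{r+iL}(y)).
$$
Average over $r$, and then over $y=g^{-jN}(x)$ for $j=1,\dots,k$:
$$
\frac1k\sum_{j=1}^{k}\log\|Dg^N\mid E^1_{g^{-jN}(x)}\|
\le2\log K_0+\frac{\kappa}{kN}\sum_{n=1}^{kN}\psi(g^{-n}(x)).
$$
By Birkhoff's theorem, for $\mu$-almost every $x$ the right hand side tends to
$2\log K_0+\kappa I_L\le-1<-\log2$. This gives the first inequality in
\eqref{eq.products}, and the second follows in the same way from $J_L\le-1$.
Proposition~\ref{p.splitting} is proved. \qed

\end{document}
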